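\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\indep}{\perp\!\!\!\perp}

\begin{document}

\begin{center}
\textbf{Optimal Estimation of Vaccine Effects in Arbitrarily Large Groups\\ with Unknown Contact Networks}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\bf Abstract}: The indirect effects of a vaccine are described by the risk of disease as a function of vaccine coverage. Under partial interference this curve can be estimated by inverse probability weighting, but the weights degenerate in large groups. This paper determines what can be learned about the curve, uniformly in the group size and the contact network, when vaccination never hastens disease. The answer depends on the lengths of the chains of transmission. If chains contain at most $d$ unvaccinated individuals, the probability of escaping disease at coverage $\alpha$ is a probability generating function evaluated at $1-(1-\alpha)^d$, and in large groups this is the only restriction on the curve. For every bound on the tail of the chain length, a kernel average of censoring weighted estimators attains the minimax rate within the observed range of coverage. With $m$ groups of any size, the rate is $(\log m)/\sqrt m$ for geometric tails. A necessary and sufficient condition is given for consistent extrapolation beyond the observed range. For bounded chains the exact exponent of the extrapolation rate is derived, and an individually randomized trial is shown to need a number of groups that is polynomial, rather than exponential, in the group size.

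\section{Introduction}

Vaccinating one individual can protect others, so the value of a vaccination program depends on how risk changes with coverage. Inference about this relation usually assumes partial interference, under which such protection is confined to known groups (Hudgens and Halloran 2008). Tchetgen Tchetgen and VanderWeele (2012) introduced inverse probability weighted estimators for this setting. Chakladar et al.\ (2019) added inverse probability of censoring weights (IPCW) and analyzed a cholera vaccine study in Bangladesh. Semiparametric efficient estimators (Park and Kang 2022) and nonparametric estimators for censored outcomes (Lee et al.\ 2024) have since been developed.

The guarantees for these methods hold the distribution of group size fixed. Yet partial interference is most credible for large groups, in which each vaccination pattern has a minute probability. Chakladar et al.\ omitted their 15 largest groups for this reason, reported effects only for coverage between 0.3 and 0.6, and left large groups as an open problem. Available remedies restrict the outcome model. Outcomes have been assumed to depend on others only through the proportion treated (Kilpatrick et al.\ 2024), to do so smoothly (Li and Wager 2022), to be additive (Zhang and Imai 2023), or to be polynomials of low degree (Cortez et al.\ 2022). Epidemics on general networks have none of these properties. Monotonicity is more natural for vaccines, but it has mainly been used to obtain bounds (Choi 2017).

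In this paper a minimax theory is developed for monotone interference in groups of arbitrary size. The network is unknown, degrees are unbounded, and any dependence is allowed within groups. The theory rests on a structural result: as far as the risk curve is concerned, every network whose chains of transmission have length at most $d$ is equivalent to a random number of disjoint chains of length $d$. Smoothness of the curve is thus derived from the mechanism of transmission. Matching upper and lower bounds follow for estimation inside and outside the observed range of coverage.

The paper is organized as follows. Section 2 states the representation and the statistical results. Section 3 applies them to common transmission models, and Section 4 discusses limitations. Proofs are in the Appendices.

\section{Methods}

\subsection{Estimands}

There are $m$ independent and identically distributed groups. Group $i$ has $n_i$ members, baseline covariates $\bL_i$ (which include $n_i$), and vaccination indicators $\bA_i=(A_{i1},\ldots,A_{in_i})$. Let $T_{ij}(\ba_i)=T_{ij}(a_{ij},\ba_{i,-j})\in[0,\infty]$ be the potential event time of member $j$ and $C_{ij}$ the censoring time. Besides $\bL_i$ and $\bA_i$, the data consist of $X_{ij}=\min\{T_{ij}(\bA_i),C_{ij}\}$ and $\Delta_{ij}=I\{T_{ij}(\bA_i)\le C_{ij}\}$.

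Under policy $\alpha$, individuals are vaccinated independently with probabilities
$$p_{ij}(\alpha)=\frac{\alpha e^{\ell_{ij}}}{1-\alpha+\alpha e^{\ell_{ij}}},$$
where the offsets $\ell_{ij}$ are known functions of $\bL_i$ with $|\ell_{ij}|\le\ell_0$. The Bernoulli policy has $\ell_{ij}=0$. Nonzero offsets let uptake depend on covariates, as in Papadogeorgou et al.\ (2019). Write $\pi(\ba_i;\alpha)$ and $\pi(\ba_{i,-j};\alpha)$ for the resulting probabilities of $\ba_i$ and $\ba_{i,-j}$. The target is the risk by time $t$ for an individual with vaccination status $a$,
$$\mu(t,a,\alpha)=E\Big[n_i^{-1}\sum_{j=1}^{n_i}\sum_{\ba_{i,-j}}I\{T_{ij}(a,\ba_{i,-j})\le t\}\,\pi(\ba_{i,-j};\alpha)\Big].$$
Direct, indirect and total effects are differences of two such risks. For Bernoulli policies, overall effects are differences of $\alpha\mu(t,1,\alpha)+(1-\alpha)\mu(t,0,\alpha)$. The upper bounds below therefore carry over to these effects. When $t$ and $a$ are fixed, the risk is written $\mu(\alpha)$.

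\subsection{Assumptions}

Following the language of sufficient causes (Rothman 1976), call a set $S$ of other group members \emph{sufficient} for individual $j$ if $T_{ij}(a,\ba_{i,-j})\le t$ when the unvaccinated others are exactly $S$. The \emph{chain length} $G_{ij}$ is the size of the smallest sufficient set whose members are all unvaccinated, with $G_{ij}=\infty$ if there is none. Let $S_C(x\mid\bL_i,\bA_i)=\Pr(C_{ij}\ge x\mid\bL_i,\bA_i)$, with the index $j$ suppressed. Fix $\eta\in(0,1/2]$, an interval $J=[\beta_0,\beta_1]$ with $0<\beta_0<\beta_1<1$, and a nonincreasing sequence $\varphi(k)\ge0$ with $\varphi(1)=1$. The assumptions are:
\begin{enumerate}[I)]
\item No unmeasured confounding: $\bA_i\indep\{T_{ij}(\cdot)\}_j\mid\bL_i$.
\item Independent censoring: $C_{ij}\indep T_{ij}(\bA_i)\mid\bL_i,\bA_i$, and $S_C(t\mid\bL_i,\bA_i)\ge\eta$.
\item Monotonicity: $T_{ij}(\ba_i)$ is nondecreasing in each coordinate of $\ba_i$.
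\item Chain length: $E\{n_i^{-1}\sum_j\Pr_\beta(k\le G_{ij}<\infty)\}\le\varphi(k)$ for all $k\ge1$ and $\beta\in(0,1)$, where $\Pr_\beta$ refers to vaccination under policy $\beta$.
\item Variable coverage: $\Pr(\bA_i=\ba_i\mid\bL_i)=\int_0^1\pi(\ba_i;\beta)g(\beta\mid\bL_i)\,d\beta$ for a density $g$ with $g\ge\eta$ on $J$.
\end{enumerate}

Assumptions I and II are standard. Assumption III would fail if, for example, vaccination led to riskier behavior. Assumption IV is no restriction when $\varphi\equiv1$, so it indexes all monotone interference. The choice $\varphi_d(k)=I(k\le d)$ says that almost surely every minimal sufficient set has at most $d$ members. Assumption V covers two-stage trials with a continuously distributed coverage level and logistic uptake models with a random intercept. It is relaxed in Theorem 4. The group propensity score $\Pr(\bA_i\mid\bL_i)$ and $S_C$ are treated as known.

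The main example is \emph{pairwise transmission}. Individual $j$ is infected from outside at time $\tau_j(a_j)$ unless infected earlier, and infection passes from $x$ to $j$ after a delay $\tau_{xj}(a_x,a_j)$. These times lie in $[0,\infty]$, are nondecreasing in their arguments, and have an arbitrary joint distribution. The event time is the minimum of $\tau_{x_0}+\tau_{x_0x_1}+\cdots+\tau_{x_{k-1}x_k}$ over paths ending at $x_k=j$. Assumption III then holds. The unvaccinated individuals on the path that infects $j$ form a sufficient set, so for a case $G_{ij}$ is at most the number of generations since introduction.

\subsection{Representation of the Risk Curves}

Let $u_d(\alpha)=1-(1-\alpha)^d$, the probability that a chain of $d$ individuals contains someone vaccinated. The conventions $0^0=1$ and $u^\infty=0$ for $u<1$ are used.

\begin{theorem}
Consider Bernoulli policies and a set $\mathcal T$ of times.
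\begin{enumerate}[(a)]
\item Suppose Assumption III holds, and Assumption IV holds with $\varphi_d$ for all $t\in\mathcal T$ and $a=0,1$. Then there are random variables $K(t,a)$ with values in $\{0,1,\ldots,\infty\}$ such that
\begin{equation}\label{rep}
\mu(t,a,\alpha)=1-E\big\{u_d(\alpha)^{K(t,a)}\big\},\qquad 0\le\alpha<1.
\end{equation}
Their distributions are unique, stochastically nondecreasing in $t$, and stochastically nonincreasing in $a$.
\item Conversely, let $\mathcal T$ be finite and let any distributions with these orderings be given. Then the right side of \eqref{rep} is the pointwise limit of the risks in a sequence of pairwise transmission models satisfying the hypotheses of (a).
\end{enumerate}
\end{theorem}

A proof is given in Appendix A. The right side of \eqref{rep} is the risk of an individual exposed through $K$ disjoint chains of length $d$, which is the tribes function of Ben-Or and Linial (1985). Actual chains may overlap in any way, and $K$ need not count anything in the network. For instance, if any two of three given individuals are sufficient, the escape probability is $3u-2+2(1-u)^{3/2}=\frac34u^2+\frac18u^3+\cdots$ with $u=u_2(\alpha)$.

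By Theorem 1, the model of all networks of all sizes reduces to a one-dimensional mixture. Risk is a concave function of $(1-\alpha)^d$. Its values on any interval of coverage determine it on all of $[0,1)$, including the risk without vaccination. In the closure of the model, sharp bounds on $\mu(\alpha)$ given the risks at finitely many coverage levels are the values of linear programs in the distribution of $K$.

\subsection{Proposed Estimator}

The IPCW estimator of Chakladar et al.\ (2019) is
$$\hat\mu(\beta)=\frac1m\sum_{i=1}^m\frac1{n_i}\sum_{j=1}^{n_i}\frac{\pi(\bA_{i,-j};\beta)I(A_{ij}=a)}{\Pr(\bA_i\mid\bL_i)}\,Y_{ij},\qquad Y_{ij}=\frac{\Delta_{ij}I(X_{ij}\le t)}{S_C(X_{ij}\mid\bL_i,\bA_i)}.$$
It is unbiased, but its variance is unbounded in the group size. For $\alpha$ in the interior of $J$ and an integer $D\ge3$, the proposed estimator is the signed average
$$\tilde\mu_D(\alpha)=\int_J\kappa_D(\beta)\hat\mu(\beta)\,d\beta .$$
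To define the kernel, let $w(\beta)=(\beta-\beta_0)(\beta_1-\beta)$ and $\theta_\beta=\arccos\{(2\beta-\beta_0-\beta_1)/(\beta_1-\beta_0)\}$. Then $\kappa_D$ is the weighted de la Vall\'ee Poussin kernel
$$\kappa_D(\beta)=\frac{w(\beta)^{1/2}}{\pi\, w(\alpha)}\Big\{1+2\sum_{l=1}^{2D}\min(1,2-l/D)\cos(l\theta_\alpha)\cos(l\theta_\beta)\Big\}.$$

Let $R_m(\alpha,\varphi)$ be the minimax root mean squared error for $\mu(\alpha)$. The supremum is over all distributions satisfying Assumptions I--V, with no limit on group size. The infimum is over all estimators, which may use $\varphi$ and the known weights. Define
$$b(D)=\sup_{k\ge1}\varphi(k)e^{-D/k},\qquad D\ge0.$$
This function is continuous and nonincreasing, so $b(D)=(D/m)^{1/2}$ has a unique root $D_m$. Put $\varepsilon_m=b(D_m)$.

\begin{theorem}
Let $\alpha$ be interior to $J$. There are positive constants $c$ and $C$, depending only on $\alpha$, $J$, $\eta$ and $\ell_0$, such that under Assumptions I--V
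\begin{equation}\label{upper}
\big[E\{\tilde\mu_D(\alpha)-\mu(\alpha)\}^2\big]^{1/2}\le C\big\{(D/m)^{1/2}+b(cD)\big\}.
\end{equation}
For every $\varphi$ and every $m$,
$$c\,\varepsilon_m\le R_m(\alpha,\varphi)\le C\varepsilon_m .$$
The upper bound is attained by $\tilde\mu_D$ with $D$ of order $D_m$. The lower bound holds within pairwise transmission models in which all infections up to time $t$ are observed.
\end{theorem}

A proof is given in Appendix B. Table 1 lists some special cases. A tail exponent $s$ for the chain length gives the same rate as $s$ derivatives in nonparametric regression.

\begin{table}[h]
\centering
\begin{tabular}{lll}
\hline
Chain length & $\varphi(k)$ & Order of the minimax error\\
\hline
At most $d$ & $I(k\le d)$ & $\{d\log(1+m/d)/m\}^{1/2}$\\
Geometric tail & $q^{k-1}$, $0<q<1$ & $(\log m)/\sqrt m$\\
Polynomial tail & $k^{-s}$, $s>0$ & $m^{-s/(2s+1)}$\\
Unrestricted & $1$ & $1$\\
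\hline
\end{tabular}
\caption{Rates implied by Theorem 2, uniformly over group sizes and networks.}
\end{table}

Two further facts are proved in Appendix B. First, $\tilde\mu_D$ is a mean of $m$ independent group terms, whose sample variance gives a Wald interval. Suppose $\varphi$ decays at least geometrically, $D/\log^2m\to\infty$, $D^2/m\to0$, and the variance of a group term is bounded away from zero. Then the interval has asymptotically nominal coverage, however fast the groups grow with $m$. Second, replacing the denominators $\Pr(\bA_i\mid\bL_i)S_C$ by estimates with relative error uniformly at most $\delta\le1/2$ changes $\tilde\mu_D$ by $O_p(\delta)$, whatever the value of $D$.

\subsection{Extrapolation}

Policy questions often concern coverage levels that were not observed. For a fixed group size such risks are formally identified, but the relevant vaccination patterns may be exponentially rare. The next theorem says when extrapolation is possible uniformly in the group size. Let $\log^+x=\max(\log x,0)$.

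\begin{theorem}
\begin{enumerate}[(a)]
\item Let $\alpha\in(0,1)\setminus J$. Then $R_m(\alpha,\varphi)\to0$ if and only if
\begin{equation}\label{loglog}
\sum_{k\ge1}\frac{\log^+\log\{1/\varphi(k)\}}{k^2}=\infty,
\end{equation}
where a term with $\varphi(k)=0$ is infinite.
\item For Bernoulli policies and $\alpha\in[0,1)\setminus J$,
$$R_m(\alpha,\varphi_d)=m^{-\gamma(u_d(\alpha))/2+o(1)}.$$
Here $\gamma$ is the continuous function on the closed unit disc that equals $1$ on the segment $u_d(J)$, equals $0$ on the unit circle, and is harmonic elsewhere. In particular $0<\gamma(u_d(\alpha))<1$.
\end{enumerate}
\end{theorem}

A proof is given in Appendix C. With $\alpha=0$, part (b) gives a polynomial rate for the risk without vaccination, and hence for the cases averted by a program, although no group need have low coverage.

Two settings remain. In an individually randomized trial, coverage varies only by chance. In an observational study such as the cholera study, uptake depends on individual covariates while the target is a Bernoulli policy. To cover both, suppose $n_i=n\ge2$ and replace Assumption V by
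\begin{enumerate}
\item[V$'$)] $\Pr(\bA_i=\ba_i\mid\bL_i)\ge(\eta/n)\prod_jp_j^{a_{ij}}(1-p_j)^{1-a_{ij}}$ for known $p_j=p_j(\bL_i)\in[\eta,1-\eta]$.
\end{enumerate}
This holds for independent uptake with probabilities in $[\eta,1-\eta]$. After decreasing $\eta$, it also holds for the random intercept model in Assumption V, because $\pi(\ba_i;\beta)/\pi(\ba_i;\beta_0)$ is bounded below for $0\le\beta-\beta_0\le|J|/n$.

\begin{theorem}
Suppose Assumptions I--IV hold with $\varphi_d$, and the target is a Bernoulli policy $\alpha\in(0,1)$.
\begin{enumerate}[(a)]
\item Under Assumption V$'$, root mean squared error at most $\varepsilon\le1/2$ is attainable whenever $m\ge n^{C\log(1/\varepsilon)}$, where $C$ depends only on $d$, $\eta$ and $\alpha$.
\item Suppose individuals are independently randomized to vaccine with probability $p\in(0,1)$, $p\ne\alpha$. Let $m^*(n,\varepsilon)$ be the least number of groups for which the minimax root mean squared error is at most $\varepsilon$. The lower and upper limits of $\log m^*(n,\varepsilon)/\log n$ as $n\to\infty$ both equal
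$$\{1+o(1)\}\frac{\log(1/\varepsilon)}{\log(1/\rho)}\quad\text{as }\varepsilon\to0,\qquad\text{where }\rho=\frac{|u_d(\alpha)-u_d(p)|}{1-u_d(\alpha)u_d(p)}.$$
\end{enumerate}
\end{theorem}

A proof is given in Appendix D. Under monotonicity alone, exponentially many groups are needed in (b). Indeed, suppose disease occurs exactly when the proportion of others vaccinated is below $(p+\alpha)/2$. This outcome agrees with a constant outcome in the trial except with probability $e^{-cn}$, while the two risks at $\alpha$ differ by nearly one.

\section{Application to Transmission Models}

In this section Assumption IV is verified for three kinds of pairwise transmission model. In each, infection from outside may have any seasonal or spatial pattern.

\emph{A latent period.} If every delay $\tau_{xj}$ is at least $\tau_0>0$, Assumption IV holds with $\varphi_d$ and $d=\max(1,\lfloor t/\tau_0\rfloor)$. Theorems 1--4 then apply with no restriction on degrees, reproduction numbers, superspreading or shared frailty. The length of follow-up controls the difficulty of extrapolation. For example, going from $p=0.5$ to $\alpha=0.6$ gives $\rho\approx0.24$ when $d=2$ and $\rho\approx0.81$ when $d=10$.

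\emph{Short outbreaks from a reservoir.} Suppose that without vaccination the expected number of paths per group member with $k$ links and total time at most $t$ is at most $Cq^k$, where $q<1$. Vaccination can only remove such paths, so one may take $\varphi(k)=\min\{1,Cq^k/(1-q)\}$ for $k\ge2$. The error in Theorem 2 is $O(m^{-1/2}\log m)$.

\emph{Bounded contact rates.} Suppose the delays are bounded below by independent exponential variables with rates $\lambda_{xj}$, where $\sum_x\lambda_{xj}\le\lambda$ for every $j$. This includes Markovian SIR and SEIR epidemics on any such weighted network, whether subcritical or supercritical. If $k\le G_{ij}<\infty$, some path with $k$ links ending at $j$ has total delay at most $t$. For a given path, this has probability at most $t^k/k!$ times the product of its rates. Summing over paths bounds the tail by $(\lambda t)^k/k!$, and the error is again $O(m^{-1/2}\log m)$.

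In the last two models the stated tail bounds do not satisfy \eqref{loglog}. These bounds give nearly parametric accuracy inside the observed range, but do not by themselves justify extrapolation beyond it.

\section{Discussion}

Under monotone interference, the lengths of the chains of transmission determine how well vaccine effects can be estimated in large groups. Chains of bounded length give exactly the risk curves in \eqref{rep}. When coverage varies between groups and chains are short, averaging the IPCW estimator over coverage levels removes its dependence on group size at a logarithmic cost. Extrapolation requires the much stronger condition \eqref{loglog}.

Several limitations suggest further work. The choice of $D$ uses the bound $\varphi$, and data-driven choices were not studied. Estimated weights were considered only through a uniform error bound, and estimation of the offsets was not considered. The quantity $\rho$ approaches one geometrically in $d$, so Theorem 4 is informative in practice only over a few generations. Lower bounds were proved for the risks themselves rather than for each contrast. Finally, the results are theoretical, and the finite sample performance of the estimator remains to be examined by simulation and in data.

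\section*{References}
{\small
\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em\itemsep=0pt\parsep=1pt}
\item Abraham, J. A. (1979). An improved algorithm for network reliability. \emph{IEEE Trans.\ Reliab.} 28, 58--61.
\item Barvinok, A. (2016). \emph{Combinatorics and Complexity of Partition Functions}. Springer.
\item Ben-Or, M. and Linial, N. (1985). Collective coin flipping, robust voting schemes and minima of Banzhaf values. \emph{Proc.\ 26th FOCS}.
\item Chakladar, S., Hudgens, M. G., Halloran, M. E., Clemens, J. D., Ali, M. and Emch, M. E. (2019). Inverse probability weighted estimators of vaccine effects accommodating partial interference and censoring. arXiv:1910.03536.
\item Choi, D. (2017). Estimation of monotone treatment effects in network experiments. \emph{J. Amer.\ Statist.\ Assoc.} 112, 1147--1155.
\item Cortez, M., Eichhorn, M. and Yu, C. L. (2022). Staggered rollout designs enable causal inference under interference without network knowledge. \emph{Proc.\ NeurIPS} 35.
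\item DeVore, R. A. and Lorentz, G. G. (1993). \emph{Constructive Approximation}. Springer.
\item H{\aa}stad, J. (1986). Almost optimal lower bounds for small depth circuits. \emph{Proc.\ 18th STOC}.
\item Hudgens, M. G. and Halloran, M. E. (2008). Toward causal inference with interference. \emph{J. Amer.\ Statist.\ Assoc.} 103, 832--842.
\item Kilpatrick, K. W., Lee, C. and Hudgens, M. G. (2024). G-formula for observational studies under stratified interference, with application to bed net use on malaria. \emph{Stat.\ Med.} 43.
\item Koosis, P. (1988). \emph{The Logarithmic Integral I}. Cambridge University Press.
\item Lee, C., Zeng, D., Emch, M., Clemens, J. D. and Hudgens, M. G. (2024). Nonparametric causal survival analysis with clustered interference. arXiv:2409.13190.
\item Levinson, N. (1940). \emph{Gap and Density Theorems}. American Mathematical Society.
\item Li, S. and Wager, S. (2022). Random graph asymptotics for treatment effect estimation under network interference. \emph{Ann.\ Statist.} 50, 2334--2358.
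\item Mansour, Y. (1995). An $O(n^{\log\log n})$ learning algorithm for DNF under the uniform distribution. \emph{J. Comput.\ System Sci.} 50, 543--550.
\item Papadogeorgou, G., Mealli, F. and Zigler, C. M. (2019). Causal inference with interfering units for cluster and population level treatment allocation programs. \emph{Biometrics} 75, 778--787.
\item Park, C. and Kang, H. (2022). Efficient semiparametric estimation of network treatment effects under partial interference. \emph{Biometrika} 109, 1015--1031.
\item Polyanskiy, Y., Suresh, A. T. and Wu, Y. (2017). Sample complexity of population recovery. \emph{Proc.\ COLT}.
\item Ransford, T. (1995). \emph{Potential Theory in the Complex Plane}. Cambridge University Press.
\item Rothman, K. J. (1976). Causes. \emph{Amer.\ J. Epidemiol.} 104, 587--592.
\item Russo, L. (1981). On the critical percolation probabilities. \emph{Z. Wahrsch.\ Verw.\ Gebiete} 56, 229--237.
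\item Tchetgen Tchetgen, E. J. and VanderWeele, T. J. (2012). On causal inference in the presence of interference. \emph{Stat.\ Methods Med.\ Res.} 21, 55--75.
\item Trefethen, L. N. (2020). Quantifying the ill-conditioning of analytic continuation. \emph{BIT} 60, 901--915.
\item Zhang, Y. and Imai, K. (2023). Individualized policy evaluation and learning under clustered network interference. arXiv:2311.02467.
\end{list}}

\section*{Appendix A. Theorem 1 Proof}

Let $V$ be a finite set. Throughout, a \emph{family} $H$ is a collection of subsets of $V$ closed under taking supersets, possibly empty. It has \emph{rank at most $d$} if its minimal members have at most $d$ elements. Let the random set $U$ contain each $x\in V$ independently with probability $r_x$. Write
$$F_H(r)=\Pr(U\notin H),\qquad r^e=\prod_{x\in e}r_x .$$
The polynomial $F_H$ is affine in each variable and will also be evaluated at complex arguments. In the application, $V$ is the set of other group members, $U$ is the set of those unvaccinated, $H$ is the family of sufficient sets, and $F_H$ is the escape probability.

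The first lemma combines the disjoint products expansion of reliability theory (Abraham 1979) with the derivative formula of Russo (1981). Its use here rests on the fact that neither step increases the rank.

\begin{lemma}
Let $H_0\subseteq H_1$ and $H$ be families of rank at most $d$. Then
\begin{equation}\label{dec}
F_{H_0}-F_{H_1}=\sum_e r^eF_{H_e},\qquad -r_x\frac{\partial F_H}{\partial r_x}=\sum_{e\ni x}r^eF_{H_{x,e}} .
\end{equation}
The first sum is over minimal members of $H_1$ outside $H_0$, and the second is over minimal members of $H$ containing $x$. The families $H_e$ and $H_{x,e}$ are on $V\setminus e$ and have rank at most $d$.
\end{lemma}

\begin{proof}
List the sets in the first sum as $e_1,e_2,\ldots$, and let $B_l$ be the family generated by $H_0$ and $e_1,\ldots,e_{l-1}$. The event $\{U\in H_1\setminus H_0\}$ is the disjoint union of the events $\{e_l\subseteq U,\ U\notin B_l\}$. Put $H_{e_l}=\{S\subseteq V\setminus e_l:S\cup e_l\in B_l\}$. This family is generated by the sets $e'\setminus e_l$ with $e'$ minimal in $B_l$, so it has rank at most $d$. By independence, the $l$th event has probability $r^{e_l}F_{H_{e_l}}$.

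For the second identity, take $H_1=H$ and let $H_0$ be generated by the minimal members of $H$ that avoid $x$. Then $F_{H_0}$ is $F_H$ evaluated at $r_x=0$. Since $F_H$ is affine in $r_x$, the difference $F_{H_0}-F_H$ equals $-r_x\partial F_H/\partial r_x$.
\end{proof}

\emph{Part (a).} For $|u|<1$, let $\Phi_H(u)$ be $F_H$ with every argument equal to the principal root $(1-u)^{1/d}$. The chain rule and \eqref{dec} give
\begin{equation}\label{ode}
\Phi_H'(u)=\frac1d\sum_x\sum_{e\ni x}(1-u)^{-(1-|e|/d)}\,\Phi_{H_{x,e}}(u).
\end{equation}
Because $|e|\le d$, each factor $(1-u)^{-(1-|e|/d)}$ has nonnegative Taylor coefficients at zero. Also $\Phi_H(0)\in\{0,1\}$. Suppose the coefficients of orders $0,\ldots,K$ of $\Phi_H$ are nonnegative for every family of rank at most $d$. Comparing coefficients of $u^K$ in \eqref{ode} shows the same for order $K+1$. Thus all coefficients are nonnegative, and their sum is $\lim_{u\uparrow1}\Phi_H(u)\le1$. Placing the remaining mass at infinity gives $\Phi_H(u)=E(u^{K_H})$.

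If $H_0\subseteq H_1$, then by \eqref{dec}
$$\sum_{K\ge0}\{\Pr(K_{H_0}\le K)-\Pr(K_{H_1}\le K)\}u^K=\frac{\Phi_{H_0}(u)-\Phi_{H_1}(u)}{1-u}=\sum_e(1-u)^{-(1-|e|/d)}\Phi_{H_e}(u).$$
The right side has nonnegative coefficients, so $K_{H_0}$ is stochastically no larger than $K_{H_1}$. The family of sufficient sets increases with $t$ and decreases with $a$. Averaging over individuals and groups gives \eqref{rep} and the orderings. Uniqueness is uniqueness of Taylor coefficients.

\emph{Part (b).} A \emph{chain} of length $k$ consists of $k$ individuals in a row. The first is exposed from outside at time zero, and each infected member exposes the next without delay. An exposed member is infected exactly when unvaccinated. Thus the last member is infected exactly when the whole chain is unvaccinated.

Realize all $K(t,a)$ as quantile transforms of one uniform variable, so that the orderings hold pointwise. Form a group from $M$ disjoint chains of length $d$ and $M^2$ further individuals, called \emph{targets}, who infect nobody. The last member of chain $l$ infects a target of status $a$ after the delay $\min\{t\in\mathcal T:K(t,a)\ge l\}$, with $\min\emptyset=\infty$. All minimal sufficient sets have at most $d$ members. The risk of a target is $1-E\,u_d(\alpha)^{\min\{K(t,a),M\}}$. As $M\to\infty$ this converges to \eqref{rep}, and the proportion of targets converges to one. \qed

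\section*{Appendix B. Theorem 2 Proof}

Constants $c$ and $C$ may change from line to line. In this Appendix they do not depend on $m$, $\varphi$, $d$ or the group sizes.

\subsection*{B.1 Approximation by polynomials}

Dimension-free bounds on the derivatives of $F_H$ can also be derived from the switching lemma (H{\aa}stad 1986; Mansour 1995). The next lemma gives, in addition, a bound relative to the probability of $H_1\setminus H_0$. This is what yields the exact rate for every $\varphi$.

\begin{lemma}
Let $z(y)\in(\mathbb C\setminus\{0\})^V$ and $r(y)\in(0,1]^V$, $0\le y\le y_0$, be continuously differentiable paths with $z(0)=r(0)$. Suppose that for all $x$ and $y$,
$$|z_x|\le2^{1/d}r_x,\qquad 2|z_x'/z_x|\le-r_x'/r_x .$$
Then along the paths, for families $H$ and $H_0\subseteq H_1$ of rank at most $d$,
$$|F_H(z)|\le F_H(r),\qquad |F_{H_0}(z)-F_{H_1}(z)|\le2\{F_{H_0}(r)-F_{H_1}(r)\}.$$
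\end{lemma}

\begin{proof}
Note that $|z^e|\le2r^e$ when $|e|\le d$. The first bound is proved by induction on $|V|$, the case $V=\emptyset$ being trivial. The families $H_{x,e}$ are on smaller sets, so \eqref{dec} gives
$$\Big|\frac{d}{dy}F_H(z)\Big|\le\sum_x\Big|\frac{z_x'}{z_x}\Big|\sum_{e\ni x}|z^e|\,|F_{H_{x,e}}(z)|\le\sum_x\Big(-\frac{r_x'}{r_x}\Big)\sum_{e\ni x}r^eF_{H_{x,e}}(r)=\frac{d}{dy}F_H(r).$$
Integrate from $y=0$. The second bound follows by applying the first to each term of the first sum in \eqref{dec}.
\end{proof}

Let $\mathcal E_D(f;\mathcal I)$ be the error of best uniform approximation of $f$ on $\mathcal I$ by polynomials of degree at most $D$.

\begin{lemma}
Under Assumptions III and IV, for each compact interval $\mathcal I\subset(0,1)$ there are constants depending only on $\mathcal I$ and $\ell_0$ such that $\mathcal E_D(\mu;\mathcal I)\le Cb(cD)$ for all $D\ge1$.
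\end{lemma}

\begin{proof}
Let $\bar p_x(\beta)=1-p_{ix}(\beta)$. Its logarithmic derivative is $-e^{\ell_{ix}}/\{(1-\beta)(1-\beta+\beta e^{\ell_{ix}})\}$. On a fixed complex neighborhood of $\mathcal I$ this has modulus at most some $C_1$, and at real points of the neighborhood it is at most some $-c_1<0$. For $\beta\in\mathcal I$ and real $\vartheta$, set
$$z_x(y)=\bar p_x(\beta+ye^{\ii\vartheta}),\qquad r_x(y)=\bar p_x(\beta+2C_1y/c_1).$$
Then $-r_x'/r_x\ge2C_1\ge2|z_x'/z_x|$ and $\log(|z_x|/r_x)\le Cy$. Hence Lemma 2 applies for $y\le c/d$.

The event $\{G_{ij}<k\}$ says that $U$ belongs to the family generated by the sufficient sets of size less than $k$. Define
$$f_l(\beta)=E\Big\{n_i^{-1}\sum_j\Pr\nolimits_\beta(2^l\le G_{ij}<2^{l+1})\Big\},\qquad l\ge0.$$
Apply Lemma 2 with $d=2^{l+1}$, average over individuals and groups, and use Assumption IV at the policy $\beta+2C_1y/c_1$. This shows that $f_l$ is analytic, with $|f_l|\le2\varphi(2^l)$, within distance $c2^{-l}$ of $\mathcal I$.

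Parametrize $\mathcal I$ affinely by $\cos\theta$. As a function of $\theta$, $f_l$ is even, periodic, and obeys the same bound on a strip of half-width $h=c2^{-l}$. By Cauchy's estimate its $q$th derivative is at most $2\varphi(2^l)q!\,h^{-q}$ on the real line. Favard's inequality (DeVore and Lorentz 1993, Chapter 7) states that a periodic $f$ is within $(\pi/2)(D+1)^{-q}\|f^{(q)}\|_\infty$ of a trigonometric polynomial of degree $D$, which may be taken even if $f$ is. Choosing $q=\lfloor hD/e\rfloor$ gives, for a suitable $c$,
$$\mathcal E_D(f_l;\mathcal I)\le C\varphi(2^l)e^{-2cD/2^l}\le Cb(cD)e^{-cD/2^l}.$$
Let $L$ be the least integer with $2^L\ge D$. The sum of these bounds over $l<L$ is at most $Cb(cD)$. The contribution of $G_{ij}=0$ to $\mu$ is constant in $\beta$. The contribution of $2^L\le G_{ij}<\infty$ is at most $\varphi(2^L)\le e^cb(cD)$.
\end{proof}

\subsection*{B.2 Upper bound}

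By Assumption II, $E\{Y_{ij}\mid\bL_i,\bA_i,T_{ij}(\bA_i)\}=I\{T_{ij}(\bA_i)\le t\}$ and $0\le Y_{ij}\le1/\eta$. Together with Assumption I this gives $E\hat\mu(\beta)=\mu(\beta)$. Since $|d\theta_\beta|=w(\beta)^{-1/2}d\beta$, the quantity $w(\alpha)E\tilde\mu_D(\alpha)$ is the de la Vall\'ee Poussin mean of $w\mu$ at $\theta_\alpha$. This mean is twice one Fej\'er mean minus another, so it has norm at most 3 on bounded functions. It reproduces polynomials of degree at most $D$. By Lemma 3, the bias is therefore at most
$$4\mathcal E_D(w\mu;J)/w(\alpha)\le C\mathcal E_{D-2}(\mu;J)\le Cb(cD).$$

For any bounded kernel $\kappa$, the $i$th group term of $\int_J\kappa\hat\mu$ is $n_i^{-1}\sum_jW_{ij}Y_{ij}$, where
$$W_{ij}=\frac{I(A_{ij}=a)\int_J\kappa(\beta)\pi(\bA_{i,-j};\beta)\,d\beta}{\Pr(\bA_i\mid\bL_i)},\qquad |W_{ij}|\le\frac{C\int_J|\kappa(\beta)|\pi(\bA_i;\beta)\,d\beta}{\Pr(\bA_i\mid\bL_i)}.$$
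By Assumption V and the Cauchy--Schwarz inequality,
$$\Big\{\int_J|\kappa(\beta)|\pi(\bA_i;\beta)\,d\beta\Big\}^2\le\eta^{-1}\Pr(\bA_i\mid\bL_i)\int_J\kappa(\beta)^2\pi(\bA_i;\beta)\,d\beta .$$
Summing over the values of $\bA_i$ gives $E(W_{ij}^2\mid\bL_i)\le C\int_J\kappa^2$. Jensen's inequality within the group then yields
\begin{equation}\label{var}
\operatorname{Var}\Big(\int_J\kappa\hat\mu\Big)\le\frac Cm\int_J\kappa^2 .
\end{equation}
Parseval's identity gives $\int_J\kappa_D^2\le CD$, which proves \eqref{upper}. Since $b(D)\ge e^{-D}$, one has $D_m\ge0.4$. The choice $D=\lceil D_m/c\rceil+2$ thus gives error at most $C\varepsilon_m$.

For the two facts stated after Table 1, the bound on $W_{ij}$ also gives $|W_{ij}|\le C\sup|\kappa_D|\le CD$ and $E(|W_{ij}|\mid\bL_i)\le C\int_J|\kappa_D|\le C$. The first bound and $D^2/m\to0$ imply Lyapunov's condition and ratio consistency of the sample variance. For a geometric tail, $\log\{1/b(cD)\}$ grows at least as fast as a multiple of $\sqrt D$, so the bias is $o(m^{-1/2})$. This justifies the Wald interval. The second bound and Markov's inequality give the statement about estimated weights.

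\subsection*{B.3 Lower bound}

\begin{lemma}
Let $\nu_{kK}$, $k\ge1$, $K\ge0$, be real numbers with $\sum_{k'\ge k}\sum_K|\nu_{k'K}|\le\varphi(k)/2$ for every $k$. Put $f(\beta)=\sum_{k,K}\nu_{kK}u_k(\beta)^K$. If $m|J|^{-1}\int_Jf^2\le1/12$, then $R_m(\alpha,\varphi)\ge|f(\alpha)|/6$ for every $\alpha\in[0,1)$.
\end{lemma}

\begin{proof}
The series converges uniformly. It therefore suffices to treat nonzero, finitely supported $\nu$ under the weaker condition $m|J|^{-1}\int_Jf^2<3/32$. Let $k^*$ be the largest $k$ in the support, so that $\varphi(k^*)>0$. Use Bernoulli policies, take $g$ uniform on $J$, and set $C_{ij}=t$. Each group contains $M$ chains of each length $k$ in the support, as defined in Appendix A. It also contains enough targets that chain members form a proportion at most $\varphi(k^*)/2$.

Let $\nu^+$ and $\nu^-$ be the positive and negative parts of $\nu$. Under the model $P^\pm$, all targets in a group follow one rule, drawn independently of $\bA_i$:
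\begin{enumerate}[i)]
\item with probability $\nu^\pm_{kK}$, they are linked to $K$ uniformly chosen chains of length $k$, and are infected at time $t$ if one of these is entirely unvaccinated;
\item with probability $1/4$, they are never infected;
\item with the remaining probability, they are infected from outside at time $t$.
\end{enumerate}
Targets and chain members each contribute at most $\varphi(k)/2$ to the left side of Assumption IV, so both models satisfy Assumptions I--V.

The outcomes of chain members are the same function of $\bA_i$ in both models. The data for a group thus reduce to $\bA_i$ and the indicator that the targets escape. Given $\bA_i$, they escape with probability $1/4+\sum\nu^\pm_{kK}h_{kK}\in[1/4,3/4]$. Here $h_{kK}$ is the proportion of sets of $K$ chains of length $k$ in which every chain contains someone vaccinated. With $h=\sum\nu_{kK}h_{kK}$, the Kullback--Leibler divergence between the two samples is at most $(16/3)mE(h^2)$.

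Given the coverage level $\beta$, the law of large numbers gives $h\to f(\beta)$ as $M\to\infty$. Hence $E(h^2)\to|J|^{-1}\int_Jf^2$, and the divergence is below $1/2$ for large $M$. By Pinsker's inequality the total variation distance is at most $1/2$. The two values of $\mu(\alpha)$ differ by some $\delta\ge|f(\alpha)|/2$. For any estimate, the two squared errors sum to at least $\delta^2/2$. Integrating against the minimum of the two densities shows that one of the two mean squared errors is at least $\delta^2/8$.
\end{proof}

For a polynomial or power series, let $\|\cdot\|_1$ be the sum of the absolute values of its coefficients. Choose $k$ with $\varphi(k)e^{-D_m/k}\ge\varepsilon_m/2$. Put $K_0=\lceil(1-\alpha)^{-k}\rceil$ and $v(\beta)=u_k(\beta)^{K_0}$. Then $v_0=v(\alpha)$ lies in $[\alpha^{2/(1-\alpha)},e^{-1}]$. Differentiating and using $1-v\le K_0(1-\beta)^k$ gives $v'\ge kv(1-v)$.

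Let $L=\lfloor D_m/(2k)\rfloor$, let $Q_l(v)=\cos\{l\arccos(2v-1)\}$ be the shifted Chebyshev polynomials, and set
$$P(v)=\frac{v(1-v)}{v_0(1-v_0)}\cdot\frac{\sum_{l=0}^LQ_l(v_0)Q_l(v)}{\sum_{l=0}^LQ_l(v_0)^2},$$
so that $P(v_0)=1$. The last denominator is at least $c(L+1)$, because $Q_0=1$ and $|\cos l\theta|+|\cos(l+1)\theta|\ge|\sin\theta|$. Since $\|Q_l\|_1\le6^l$, it follows that $\|P\|_1\le Ce^{D_m/k}$. By orthogonality of the cosines,
$$\int_0^1P\{v(\beta)\}^2d\beta\le\frac1k\int_0^1\frac{P(v)^2}{v(1-v)}\,dv\le\frac{C}{k(L+1)}\le\frac{2C}{D_m}.$$
Take $f(\beta)=c_2\varepsilon_mP\{u_k(\beta)^{K_0}\}$. As a polynomial in $u_k$ it has norm at most $Cc_2\varphi(k)$. Also $m\int f^2\le Cc_2^2$, because $m\varepsilon_m^2=D_m$. For a small constant $c_2$, Lemma 4 applies and gives $R_m(\alpha,\varphi)\ge c_2\varepsilon_m/6$. \qed

\section*{Appendix C. Theorem 3 Proof}

\emph{Part (a).} The following classical facts are used (Levinson 1940; Koosis 1988). Let $\Lambda\ge0$ be nondecreasing on $[0,\infty)$.
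\begin{enumerate}[i)]
\item If $\int_1^\infty\Lambda(x)x^{-2}dx=\infty$, then a continuous periodic function with Fourier coefficients $O(e^{-\Lambda(|l|)})$ that vanishes on an interval vanishes identically.
\item If the integral is finite, then every interval contains the support of a nonzero real continuous function whose Fourier transform is $O(e^{-\Lambda(|\omega|)})$.
\end{enumerate}

First, \eqref{loglog} is equivalent to divergence of this integral for $\Lambda=-\log b$. To see this, write $\lambda(k)=-\log\varphi(k)$, so that $\Lambda(x)=\inf_k\{\lambda(k)+x/k\}$. The case $\lambda\equiv0$ is immediate. Otherwise, for $x\ge1$ let $k(x)\ge2$ be the least $k$ with $k\lambda(k)\ge x$. Considering $k\ge k(x)$ and $k<k(x)$ separately gives $\Lambda(x)\ge x/k(x)$. Taking $k=k(x)-1$ gives $\Lambda(x)\le4x/k(x)$. Finally,
$$\int_1^\infty\frac{dx}{xk(x)}=\sum_{k\ge1}\frac{1}{k(k+1)}\int_1^\infty I\{k(x)\le k\}\frac{dx}{x}=\sum_{k\ge1}\frac{\log^+\{k\lambda(k)\}}{k(k+1)},$$
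and the last series diverges exactly when \eqref{loglog} holds.

Suppose \eqref{loglog} holds, and let $\mathcal I\subset(0,1)$ be a compact interval containing $J$ and $\alpha$. By Lemma 3, every risk curve lies in the set $\mathcal M$ of continuous $f:\mathcal I\to[0,1]$ with $\mathcal E_D(f;\mathcal I)\le Cb(cD)$ for all $D$. This set is compact in the uniform norm because $b(D)\to0$. After the cosine substitution, the difference of two members has $l$th Fourier coefficient at most $2Cb\{c(|l|-1)\}$ for $|l|\ge2$. By i), two members that agree on $J$ are equal.

Fix $\epsilon>0$. By compactness, there are finitely many interior points of $J$ and a $\delta>0$ such that two members of $\mathcal M$ within $\delta$ at these points are within $\epsilon$ at $\alpha$. Theorem 2 provides uniformly consistent estimates at these points. Choose a member of $\mathcal M$ that minimizes the largest discrepancy from the estimates, and evaluate it at $\alpha$. Its error is at most $\epsilon$ with probability tending to one uniformly. Hence $R_m(\alpha,\varphi)\to0$.

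Now suppose \eqref{loglog} fails. By ii), after translation and multiplication by a constant, there is a real continuous function $\chi(x)=\int\hat\chi(\omega)e^{\ii\omega x}d\omega$ such that
$$|\hat\chi(\omega)|\le(1+|\omega|)^{-3}b(5|\omega|),$$
with $\chi\{\log(1-\alpha)\}\ne0$ and $\chi\{\log(1-\beta)\}=0$ for all $\beta\in J$. Put
$$f(\beta)=\frac{1-\beta}{24}\,\chi\{\log(1-\beta)\}=\frac1{24}\int\hat\chi(\omega)(1-\beta)^{1+\ii\omega}\,d\omega .$$
For any $k$, $(1-\beta)^{1+\ii\omega}=\{1-u_k(\beta)\}^z$ with $z=(1+\ii\omega)/k$. For $K\ge1$, the coefficient of $u^K$ in $(1-u)^z$ is $-(z/K)\prod_{l<K}(1-z/l)$. Moreover
$$|1-z/l|^2\le e^{-2/(kl)}\Big\{1+\Big(\frac{e\omega}{kl}\Big)^2\Big\},\qquad \prod_{l\ge1}\Big(1+\frac{x^2}{l^2}\Big)\le e^{\pi|x|}.$$
The coefficient therefore has modulus at most $|z|K^{-1-1/k}e^{5|\omega|/k}$. Summing over $K$ gives
$$\|(1-u)^z\|_1\le3(1+|\omega|)e^{5|\omega|/k}.$$
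For each $\omega$, use the least $k=k_\omega$ with $\varphi(k)e^{-5|\omega|/k}\ge b(5|\omega|)/2$. Integrating these expansions and taking real parts writes $f=\sum\nu_{kK}u_k^K$, where
$$\sum_{k'\ge k}\sum_K|\nu_{k'K}|\le\frac6{24}\int_{\{k_\omega\ge k\}}\frac{\varphi(k_\omega)}{(1+|\omega|)^2}\,d\omega\le\frac{\varphi(k)}2 .$$
Since $f=0$ on $J$, Lemma 4 gives $R_m(\alpha,\varphi)\ge|f(\alpha)|/6>0$ for every $m$.

\emph{Part (b).} Theorem 1 reduces the problem to analytic continuation in the disc, whose stability is governed by harmonic measure (Trefethen 2020). Related generating function arguments appear in Polyanskiy et al.\ (2017). Constants may now depend on $d$.

Let $J'$ be a compact interval in the interior of $J$ and take $D=\lceil\log^2m\rceil+3$. As a function of $\alpha'$, $w(\alpha')\tilde\mu_D(\alpha')$ is a cosine polynomial with at most $2D+1$ coefficients. By \eqref{var}, each has variance at most $C/m$. The bias is at most $Ce^{-cD}$ uniformly on $J'$. Hence $\delta_m=\sup_{J'}|\tilde\mu_D-\mu|$ satisfies $E\delta_m^2\le m^{-1+o(1)}$.

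By Theorem 1, $1-\mu=\Phi\circ u_d$ for a generating function $\Phi$, which is analytic and bounded by one in the unit disc. Choose a generating function $\hat\Phi$ that minimizes $\sup_{J'}|1-\tilde\mu_D-\hat\Phi\circ u_d|$ to within $1/m$. Then $|\hat\Phi-\Phi|/2$ is at most $1$ on the disc and at most $\delta_m+1/m$ on $u_d(J')$. Let $\gamma_{J'}$ be defined as $\gamma$ with $J'$ in place of $J$. The two-constants theorem (Ransford 1995, Section 4.3) gives
$$|\hat\Phi(u)-\Phi(u)|\le2(\delta_m+1/m)^{\gamma_{J'}(u)}.$$
By Jensen's inequality, the estimator $1-\hat\Phi\{u_d(\alpha)\}$ has root mean squared error at most $m^{-\gamma_{J'}(u_d(\alpha))/2+o(1)}$. As $J'$ increases to the interior of $J$, $\gamma_{J'}$ increases to a bounded harmonic function on the slit disc with the boundary values of $\gamma$, except possibly at the two endpoints. The limit is therefore $\gamma$, which proves the upper bound.

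For the lower bound, $\gamma$ is superharmonic in the disc and vanishes on its boundary. The Riesz decomposition (Ransford 1995, Section 4.5) gives
$$\gamma(u)=\int\log\Big|\frac{1-xu}{u-x}\Big|\,d\sigma(x)$$
for a finite positive measure $\sigma$ on $u_d(J)$. For each $N$ choose $O(N)$ points $x_l\in u_d(J)$ so that the measures with mass $1/N$ at each $x_l$ converge weakly to $\sigma$. Let $\Psi_N(u)=\prod_l(u-x_l)/(1-x_lu)$. Then $N^{-1}\log|\Psi_N|\to-\gamma$ locally uniformly on the slit disc.

Fix $\epsilon\in(0,1/2)$ and surround the segment by a curve on which $\gamma\ge1-\epsilon$. By the maximum principle, $|\Psi_N|\le e^{-N(1-2\epsilon)}$ on the segment for large $N$. The Cauchy--Schwarz inequality and Parseval's identity give
\begin{equation}\label{blaschke}
\|\Psi_N\|_1\le1+2\sup_{|u|=1}|\Psi_N'(u)|\le CN .
\end{equation}
Apply Lemma 4 to $f=\Psi_N(u_d)/(2CN)$ with $N=\lceil(\log m)/(2-4\epsilon)\rceil$. This gives $R_m(\alpha,\varphi_d)\ge m^{-\gamma(u_d(\alpha))/(2-4\epsilon)+o(1)}$. Let $\epsilon\to0$. \qed

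\section*{Appendix D. Theorem 4 Proof}

\emph{Upper bounds.} The argument truncates a Taylor series after a conformal change of variable, as in Barvinok (2016). For a complex vector $q=q(\bL_i)$, let $\mu[q]$ and $\hat\mu[q]$ be the risk and the IPCW estimator with $q_j$ in place of $p_{ij}(\alpha)$. The identity $E\hat\mu[q]=\mu[q]$ still holds. What is needed is an analytic map $q(\zeta)$ on the unit disc and a point $\zeta_0$ in the disc, not depending on $n$ or $\bL_i$, such that
\begin{equation}\label{map}
q_j(\zeta_0)=\alpha,\qquad |q_j(\zeta)-p_j|\le3|\zeta|,\qquad |1-\mu[q(\zeta)]|\le1 .
\end{equation}

For part (b), where $p_j=p$, set $u(\zeta)=\{\zeta+u_d(p)\}/\{1+u_d(p)\zeta\}$ and $q_j(\zeta)=1-\{1-u(\zeta)\}^{1/d}$. The first property holds with $|\zeta_0|=\rho$. The second follows from Schwarz's lemma, since $q_j(0)=p$ and $|q_j-p|\le3$. The third follows from Theorem 1.

For part (a), consider the vectors with coordinates $p_j+\xi(\alpha-p_j)$, and let $c_0=\min(\eta,1-\alpha)$. For $\xi\in[0,1]$, the paths
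$$z_x(y)=1-p_x-(\xi+ye^{\ii\vartheta})(\alpha-p_x),\qquad r_x(y)=z_x(0)e^{-4y/c_0}$$
satisfy $|z_x'/z_x|\le2/c_0$ and $|z_x|/r_x\le e^{6y/c_0}$ for $y\le c_0/2$. Lemma 2 thus applies for $y\le c_0/(9d)$. It bounds the modulus of the escape probability by one for complex $\xi$ within that distance of $[0,1]$. Let $\xi(\zeta)$ map the disc conformally onto this neighborhood with $\xi(0)=0$. Define $\zeta_0$ by $\xi(\zeta_0)=1$, and set $q_j(\zeta)=p_j+\xi(\zeta)(\alpha-p_j)$. Schwarz's lemma gives $|\xi(\zeta)|\le2|\zeta|$, so \eqref{map} holds.

In both cases, for $|\zeta|=n^{-1/2}$, Assumption V$'$ gives
$$E\bigg\{\bigg|\frac{\pi(\bA_{i,-j};q)I(A_{ij}=a)}{\Pr(\bA_i\mid\bL_i)}\bigg|^2\,\bigg|\,\bL_i\bigg\}\le\frac{n}{\eta^2}\prod_{x\ne j}\Big\{1+\frac{|q_x-p_x|^2}{p_x(1-p_x)}\Big\}\le Cn,$$
where in (b) $\eta$ is decreased if necessary. Hence $\hat\mu[q(\zeta)]$ has variance at most $Cn/m$ on this circle. Write $1-\mu[q(\zeta)]=\sum_l\psi_l\zeta^l$, where $|\psi_l|\le1$ by \eqref{map}. The estimator
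$$\hat\psi_l=\frac1{2\pi\ii}\oint_{|\zeta|=n^{-1/2}}\{1-\hat\mu[q(\zeta)]\}\,\zeta^{-l-1}d\zeta$$
is unbiased for $\psi_l$ and has variance at most $Cn^{l+1}/m$. Thus $1-\operatorname{Re}\sum_{l<k}\hat\psi_l\zeta_0^l$ estimates $\mu(\alpha)$ with root mean squared error at most
$$\frac{|\zeta_0|^k}{1-|\zeta_0|}+Ck\Big(\frac{n^k}{m}\Big)^{1/2}.$$
Take the least $k$ for which the first term is at most $\varepsilon/2$, so that $k=\log(1/\varepsilon)/\log(1/|\zeta_0|)+O(1)$. Then $m\ge Ck^2n^k/\varepsilon^2$ suffices. This proves (a) and the upper bound in (b).

\emph{Lower bound in (b).} Write $u_0=u_d(p)$ and fix $k\ge1$. As in \eqref{blaschke}, the power series of $\{(u-u_0)/(1-u_0u)\}^k$ has norm at most $Ck$. Replace $(1-u_0u)^{-k}$ by a sufficiently long Taylor polynomial and rescale. The result is a polynomial $P(u)=\sum_K\nu_{dK}u^K$ with a zero of order at least $k$ at $u_0$, with $\|P\|_1\le1/2$, and with $|P\{u_d(\alpha)\}|\ge c\rho^k/k$.

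Use the two models in the proof of Lemma 4 with $M=\lfloor n/(2d)\rfloor$ chains of length $d$, now under the Bernoulli($p$) design. Let $Z_1,\ldots,Z_M$ indicate which chains contain someone vaccinated. These are independent Bernoulli($u_0$) variables, and $h_{dK}$ is the average of $\prod_{s\in S}Z_s$ over sets $S$ of size $K$. For $M\ge\deg P$, expanding about $u_0$ gives
$$h=\sum_{l=k}^{\deg P}\frac{P^{(l)}(u_0)}{l!}\binom Ml^{-1}\sum_{|S|=l}\prod_{s\in S}(Z_s-u_0).$$
The products are orthogonal, so $E(h^2)\le C_kn^{-k}$. The two-point argument in Lemma 4 shows that, for large $n$, the minimax error is at least $c\rho^k/(6k)$ whenever $m\le c_kn^k$. Therefore $\liminf_n\log m^*(n,\varepsilon)/\log n\ge k$ whenever $c\rho^k/(6k)>\varepsilon$. The largest such $k$ is $\{1+o(1)\}\log(1/\varepsilon)/\log(1/\rho)$ as $\varepsilon\to0$. \qed

\end{document}
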